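\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\bn}{\bar n}
\newcommand{\cf}{\mathbf 1}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A Short Proof of H\"older Smoothing for the Linearized Three-Wave
Collision Operator in the bosonic Boltzmann--Nordheim Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-wave collision operator of a homogeneous, isotropic Bose
gas with a condensate, linearized at equilibrium. Bandyopadhyay and Lukkarinen
proved that, for some finite time, the associated semigroup raises the exponent
of initial data satisfying a weighted H\"older condition. We give a short,
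self-contained proof of their theorem. A Lyapunov function controls the size of
the solution. The difference of its values at two points then needs to be
estimated only when the points are very close, and there a logarithmically large
damping term absorbs all other terms. The proof gives the estimate for all
times, with a constant independent of time, and it also applies to data with no
H\"older regularity.
\end{abstract}

\section{Introduction}

Below its critical temperature, a Bose gas consists of a condensate and a normal
fluid, which exchange particles through collisions. In the kinetic description
of Semikoz and Tkachev \cite{ST}, analyzed further by Spohn \cite{Spohn}, this
exchange adds a three-wave collision operator to the Boltzmann--Nordheim
equation. Suppose that the state is spatially homogeneous and isotropic, let
$x>0$ denote the energy, and write the distribution of the normal fluid as
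$f_{\rm BE}+xf_{\rm BE}(1+f_{\rm BE})\psi_t$, with $f_{\rm BE}(x)=1/(\rme^x-1)$.
Linearizing the three-wave term at an equilibrium with condensate density
$\bn>0$ gives $\partial_t\psi_t=-L_3\psi_t$, where (see \cite[Appendix A]{BL})
\begin{equation}\label{eq:energy}
L_3\psi(x)=2\bn\int_0^\infty\!\rmd y\,
\frac{y\sinh\frac x2}{x^{3/2}\sinh\frac y2}
\left(\frac1{\sinh\frac{|x-y|}2}-\frac1{\sinh\frac{x+y}2}\right)
\big(\psi(x)-\psi(y)\big).
\end{equation}
Near the diagonal the kernel behaves like $4\bn x^{-1/2}|x-y|^{-1}$. The line
singularity at $x=y$ makes $L_3$ an operator of logarithmic order, and the
coefficient in front of it has a point singularity at $x=0$.

The main theorem of Bandyopadhyay and Lukkarinen \cite[Theorem 3.2]{BL} states
that, on some time interval $[0,T^*]$, the semigroup generated by $-L_3$ improves
the exponent in a weighted H\"older condition. Their proof treats the difference
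$\psi_t(x)-\psi_t(y)$ as an unknown function of two variables. It rests on a
supersolution inequality for a carefully tuned weight, which has to be verified
for all pairs of points. Variants of this inequality are then needed to identify
the function so constructed with a difference of the semigroup solution
(see \cite[Lemma 3.6 and Appendices C--F]{BL}). We are not aware of another proof.

In this paper we prove the theorem by estimating the size of the solution first
and its regularity afterwards. To see why this helps, take two points at a small
distance $\rho$, and let $\lambda$ be the local coefficient of the line
singularity. The difference $D_t$ of the two values of $\psi_t$ obeys an equation
\[
\partial_tD_t=-VD_t+R_t,\qquad V\gtrsim\lambda\ln(1/\rho).
\]
If $\psi_t$ has H\"older exponent $\gamma\in(0,1)$ and H\"older constant $N$, the
singular part of $R_t$ is $O(\lambda N\rho^\gamma)$, with no logarithm. For small
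$\rho$, Duhamel's formula therefore returns the unknown constant $N$ multiplied
by a small factor, however crudely $R_t$ has been estimated. For all other
$\rho$, the H\"older bound follows from the bound on the size. No parameters have
to be tuned, and no monotonicity of the kernel is used. The argument gives
$T^*=\infty$, a wider range of weights, and a gain of $\bn t/\sqrt x$ in the
exponent, up to any fixed ceiling below $1$. The initial exponent may be zero.

Several ingredients come from \cite{BL}: the change of variables in
Section~\ref{sec:L2}, the Duhamel formula for differences, the shift of the
distance by the regularization parameter, and the observation that the asymmetry
of the kernel at low energies favors the weight $x^{-\alpha}$. We use none of the
results proved there. The other tools are standard. The bound on the size is a
Foster--Lyapunov argument \cite{MT}. Extracting the term $-VD_t$ is an analytic
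version of the basic coupling of jump processes \cite{Chen}, and couplings have
been used to prove H\"older estimates for nonlocal semigroups, for instance by Luo
and Wang \cite{LW}. The remainder is split as in the classical H\"older estimates
for singular integrals. For the regularity theory of stationary equations with
kernels of order zero, see \cite{KM,CS}.

The equation has also been studied by Escobedo. He constructed the fundamental
solution of its scale-invariant approximation in \cite{E1}, and proved local
Sobolev estimates for that approximation by freezing the coefficients in
\cite{E3}. In \cite{E2} he treated (\ref{eq:energy}) as a perturbation and
obtained global solutions, together with a regularizing effect for rough data.
The data there are integrable and bounded at high energies, whereas those of
\cite{BL} may grow exponentially.

The paper is organized as follows. In Section~\ref{sec:L2} we list four
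elementary bounds on the kernel, define the semigroup, and approximate it by
semigroups with bounded generators. Section~\ref{sec:smoothing} contains the
smoothing theorem and its proof. The kernel bounds are verified in
Appendix~\ref{app:kernel}. The only external result we need is the monotone
convergence theorem for quadratic forms.

\section{The Semigroup in a Weighted $L^2$-space}\label{sec:L2}

\subsection{The Kernel and Its Properties}

We use the variable $v=\ln(\rme^x-1)\in\R$ and set
\[
x(v)=\ln(1+\rme^v),\qquad \lambda(v)=4\bn\,x(v)^{-1/2},\qquad
\nu(\rmd v)=\rme^{-v}x(v)^{5/2}\,\rmd v .
\]
Since $x'(v)=\rme^v/(1+\rme^v)=1-\rme^{-x(v)}$, we have
\begin{equation}\label{eq:x}
0<x'\le\min(1,x),\qquad x(v)\le\rme^v,\qquad
x(v)\ge\tfrac12\rme^v\ \text{ for }v\le0 .
\end{equation}
In this variable (\ref{eq:energy}) reads
$L_3\psi(v)=\int_\R\rmd w\,K(v,w)(\psi(v)-\psi(w))$, where, with $p=\rme^v$ and
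$q=\rme^w$,
\begin{align}
K(v,w)&=\lambda(v)\,\frac{x(w)}{x(v)}
\left(\frac1{|\rme^{w-v}-1|}-\frac1{1+\rme^w+\rme^{w-v}}\right)\label{eq:K1}\\
&=\lambda(v)\,\frac{x(w)}{x(v)}\,\frac p{|p-q|}\,
\frac{pq+2\min(p,q)}{pq+p+q}\,.\label{eq:K2}
\end{align}
This is the kernel $K_3(v,w)$ of \cite[Section 3]{BL}. By (\ref{eq:K2}), $K$ is
positive and the measure $K(v,w)\,\nu(\rmd v)\,\rmd w$ is symmetric.

Fix $0<\alpha<3/4$, $0<b<1/2$ and $m\ge b$. The size and the H\"older constant of
a solution will be measured by the weights
\[
W(v)=\max(\rme^{-\alpha v},\rme^{bv}),\qquad
H(v)=\max(\rme^{-\alpha v},\rme^{mv}),
\]
respectively. Note that $1\le W\le H$ and $W\in L^2(\nu)$. The functions $\ln W$,
$\ln H$ and $\ln\lambda$ are Lipschitz continuous, with constants at most $3/4$,
$\max(\alpha,m)$ and $1/2$. In particular, each of $W$, $H$ and $\lambda$ changes
by a bounded factor over an interval of unit length. Unless stated otherwise, $C$
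denotes a constant which depends only on $\alpha$, $b$, $m$ and on the number
$\gamma_1$ in Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:kernel}
The kernel satisfies the following bounds.
\begin{itemize}
\item[i)] If $0<|z|\le1$, then $\big|K(v,v+z)-\lambda(v)/|z|\big|\le C\lambda(v)$.
\item[ii)] If $|u-v|\le\rho\le1$ and $|w-v|>2\rho$, then
$|K(u,w)-K(v,w)|\le C\rho\,\big(1+|w-v|^{-1}\big)K(v,w)$.
\item[iii)] If $z>0$, or if $z<0$ and $v\le0$, then
$K(v,v+z)\le C\lambda(v)(1+|z|)/(\rme^{|z|}-1)$.
\item[iv)] For all $v$, $\ \int_{|w-v|>1}\rmd w\,K(v,w)W(w)\le C\lambda(v)W(v)$.
\end{itemize}
\end{lemma}

The proof is a direct computation, given in Appendix~\ref{app:kernel}.

\subsection{Approximating the Semigroup by Truncation of the Kernel}

Consider the quadratic form
\[
Q(\psi)=\frac12\int_\R\nu(\rmd v)\int_\R\rmd w\,K(v,w)\,|\psi(v)-\psi(w)|^2,
\qquad D(Q)=\{\psi\in L^2(\nu):Q(\psi)<\infty\}.
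\]
By symmetry and parts i) and iv) of Lemma~\ref{lem:kernel}, $D(Q)$ contains
$C_c^1(\R)$, so it is dense. For $0<\vep\le1$ let
\[
I_\vep=\{v:W(v)\le\rme^{1/\vep}\}=\Big[-\frac1{\alpha\vep},\frac1{b\vep}\Big],
\qquad
K^\vep(v,w)=K(v,w)\,\cf(v,w\in I_\vep)\,\cf(|v-w|>\vep),
\]
and $L^\vep\psi(v)=\int\rmd w\,K^\vep(v,w)(\psi(v)-\psi(w))$. The kernel $K^\vep$
is bounded and has compact support. Hence $L^\vep$ is a bounded non-negative
operator on $L^2(\nu)$. Its form is obtained from $Q$ by replacing $K$ with
$K^\vep$, and it increases to $Q$ as $\vep\downarrow0$.

The monotone convergence theorem for forms (\cite{Simon}; see also
\cite[Theorems S.14 and VIII.20]{RS}) states the following. \emph{If a
non-decreasing sequence of closed non-negative forms has a limit which is finite
on a dense subspace, then the limit is a closed form on the set where it is
finite. The associated self-adjoint operators converge in the strong resolvent
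sense, and thus their semigroups converge strongly.} Therefore $Q$ is closed. Its
self-adjoint operator is, by definition, the extension $\overline L_3$ of
\cite[Section 2.1]{BL}, and
\begin{equation}\label{eq:conv}
S_0(t)\psi_0:=\rme^{-t\overline L_3}\psi_0
=\lim_{\vep\to0}\rme^{-tL^\vep}\psi_0\quad\text{in }L^2(\nu),
\qquad t\ge0,\ \psi_0\in L^2(\nu).
\end{equation}

The operator $L^\vep$ is also bounded on the space of bounded Borel functions on
$I_\vep$. For locally bounded $\psi_0$, the exponential series for
$\psi_t^\vep=\rme^{-tL^\vep}\psi_0$ thus converges uniformly on $I_\vep$, and
$\partial_t\psi^\vep_t=-L^\vep\psi^\vep_t$ holds at every point. The operator
$\rme^{-tL^\vep}$ fixes constants. It preserves positivity, because it equals
$\rme^{-ct}\rme^{t(c-L^\vep)}$ and $c-L^\vep$ preserves positivity for large $c$.

\section{Smoothing in Weighted Spaces of H\"older-continuous Functions}
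\label{sec:smoothing}

We first state the main theorem and deduce it from a more general one. The latter
follows from two lemmas on the truncated evolution, which are proved in the two
subsections below.

For $v\in\R$, $r>0$ and $t\ge0$, the weight introduced in \cite{BL} is
\begin{gather*}
\Gamma_t(v,r)=\big(f(v)+f(v-r)\big)\,\rme^{\mu\max(a,\,c_0v,\,v-r)}
\big(1-\rme^{-\kappa r}\big)^{\gamma_t(v-r)},\\
f(v)=\max\big(x(v)^{-\alpha},(\ln2)^{-\alpha}\big),\qquad
\gamma_t(w)=\gamma_0+\frac{\min(1,\bn)}8\,\frac t{1+t}\,\frac1{1+\rme^{\beta w}} .
\end{gather*}
We assume only that
\begin{equation}\label{eq:param}
0<\alpha<\tfrac34,\qquad \mu,c_0,a,\kappa>0,\qquad \mu c_0<\tfrac12,\qquad
\beta\ge1,\qquad 0\le\gamma_0\le\tfrac18 .
\end{equation}
This includes all the values admitted in \cite{BL}.

\begin{theorem}\label{thm:main}
Assume (\ref{eq:param}). Let $\psi_0$ be a Borel function on $\R$, put
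$\Delta_0(v,r)=\psi_0(v)-\psi_0(v-r)$, and suppose that
\[
\norm{\Delta_0}_{\overline Y}:=\sup_{v\in\R,\ r>0}
\frac{|\Delta_0(v,r)|}{\Gamma_0(v,r)}<\infty .
\]
Then $\psi_0\in L^2(\nu)$, the function $\psi_t=S_0(t)\psi_0$ has a continuous
representative for every $t>0$, and
\[
|\psi_t(v)-\psi_t(v-r)|\le C\,\Gamma_t(v,r)\,\norm{\Delta_0}_{\overline Y}
\qquad\text{for all }t\ge0,\ v\in\R,\ r>0 .
\]
The constant $C$ depends only on $\alpha,\mu,c_0,a$ and $\kappa$.
\end{theorem}

Every element of the space $\overline X$ of \cite{BL} satisfies the hypothesis,
since $\norm{\Delta_0}_{\overline Y}$ is one of the two terms in its norm. Thus
Theorem~\ref{thm:main} contains \cite[Theorem 3.2]{BL}, with any $T^*$. It is a
consequence of the following result.

\begin{theorem}\label{thm:general}
Let $0\le\gamma_0<\gamma_1<1$ be constants and define
\[
\sigma_t(v)=\min\big(\gamma_1,\ \gamma_0+\tfrac14\lambda(v)t\big)
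=\min\big(\gamma_1,\ \gamma_0+\bn t/\sqrt{x(v)}\,\big).
\]
Let $\psi_0$ be a Borel function such that, for all $u,v$ with $0<|u-v|\le1$,
\begin{equation}\label{eq:hyp}
|\psi_0(v)|\le W(v),\qquad |\psi_0(u)-\psi_0(v)|\le H(v)|u-v|^{\gamma_0}.
\end{equation}
Then for every $t>0$ the function $\psi_t=S_0(t)\psi_0$ has a continuous
representative, and for all such $u,v$,
\begin{equation}\label{eq:concl}
|\psi_t(v)|\le CW(v),\qquad |\psi_t(u)-\psi_t(v)|\le CH(v)|u-v|^{\sigma_t(v)}.
\end{equation}
\end{theorem}

For $\gamma_0=0$ the second condition in (\ref{eq:hyp}) follows from the first,
up to a constant factor. Hence every Borel function bounded by $W$ becomes
locally H\"older continuous at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=\mu c_0$, $m=\max(\mu,b)$ and the ceiling $\gamma_1=1/4$. In this proof
constants may also depend on $\mu$, $a$ and $\kappa$, and $\asymp$ denotes
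equality up to such constant factors. Write $w=v-r$. The function $f$ is
non-increasing, and $f(w)\asymp\max(1,\rme^{-\alpha w})$ by (\ref{eq:x}).
Therefore
\[
\Gamma_t(v,r)\asymp P(v,w)\min(1,r)^{\gamma_t(w)},\qquad
P(v,w)=\max(1,\rme^{-\alpha w})\max(1,\rme^{bv},\rme^{\mu w}).
\]

The semigroup fixes constants, so we may assume $\psi_0(0)=0$ and, by linearity,
$\norm{\Delta_0}_{\overline Y}=1$. We have $P(v,0)=W(v)$ for $v>0$,
$P(0,w)=W(w)$ for $w<0$, and $P(v,w)\le\rme^bH(w)\le CH(v)$ for $r\le1$. Hence
$\psi_0/C$ satisfies (\ref{eq:hyp}), and so (\ref{eq:concl}) holds.

Now $P(v,w)\ge\max(W(v),H(w))\ge W(w)$. For $r>1$, the claim thus follows from the
first bound in (\ref{eq:concl}). For $r\le1$ it follows from the second one, used
with base point $w$, because $\gamma_t(w)\le\sigma_t(w)$. Indeed,
$\gamma_t(w)\le1/4$, and $\gamma_t(w)-\gamma_0\le\bn t/\sqrt{x(w)}$ since
$\sqrt{x(w)}\le\rme^{w/2}\le1+\rme^{\beta w}$.
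\end{proof}

In the next two lemmas, $\psi_0$ satisfies (\ref{eq:hyp}) and
$\psi^\vep_t=\rme^{-tL^\vep}\psi_0$. The constants are independent of
$\vep\in(0,1]$ and $t\ge0$.

\begin{lemma}\label{lem:size}
For all $v\in I_\vep$, $\ |\psi^\vep_t(v)|\le CW(v)$.
\end{lemma}

\begin{lemma}\label{lem:holder}
For all $u,v\in I_\vep$ with $|u-v|\le1$,
$\ |\psi^\vep_t(u)-\psi^\vep_t(v)|\le CH(v)\,(|u-v|+\vep)^{\sigma_t(v)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $t>0$. By (\ref{eq:conv}), along some sequence $\vep\to0$ the functions
$\psi_t^\vep$ converge to $\psi_t$ at every point of a set $E$ of full Lebesgue
measure. Since $I_\vep$ increases to $\R$, the two lemmas give (\ref{eq:concl})
for $u,v\in E$. The exponent $\sigma_t$ is continuous and positive, so $\psi_t$ is
uniformly continuous on bounded subsets of $E$. Its continuous extension to $\R$
satisfies (\ref{eq:concl}) everywhere.
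\end{proof}

\subsection{The Size of the Solution: The Proof of Lemma~\ref{lem:size}}

\begin{proof}
Rescaling time, we may assume $\bn=1$. Define
\[
G_\vep(v)=\int_{|z|>\vep}\rmd z\,K(v,v+z)\left(\frac{W(v+z)}{W(v)}-1\right).
\]
We claim that, uniformly in $\vep\in(0,1]$, this function is bounded above on
compact sets and tends to $-\infty$ as $|v|\to\infty$.

Since $|W(v+z)/W(v)-1|\le\rme^{3|z|/4}-1$, parts i) and iv) of
Lemma~\ref{lem:kernel} give
\[
G_\vep(v)\le C\lambda(v)-\int_{|w-v|>1}\rmd w\,K(v,w).
\]
This proves the bound on compact sets. If $v\ge2$ and $v/2\le w<v$, then
$x(w)\ge x(v/2)\ge x(v)/2$, and the bracket in (\ref{eq:K1}) is at least $1/2$.
Thus $K(v,w)\ge\lambda(v)/4$ for these $w$, and
$G_\vep(v)\le\lambda(v)(C-v/8)$. This tends to $-\infty$ as $v\to+\infty$, because
$\lambda(v)\sim4v^{-1/2}$.

Next let $v\to-\infty$. For fixed $z\ne0$ we have $x(v+z)/x(v)\to\rme^z$, so by
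(\ref{eq:K1})
\[
\frac{K(v,v+z)}{\lambda(v)}\left(\frac{W(v+z)}{W(v)}-1\right)
\longrightarrow\frac{\min(1,\rme^z)}{\sinh|z|}\,(\rme^{-\alpha z}-1).
\]
By part iii) of Lemma~\ref{lem:kernel}, the left side is dominated by the
integrable function $C(1+|z|)(\rme^{3|z|/4}-1)/(\rme^{|z|}-1)$. The convergence
therefore holds in $L^1(\rmd z)$. Adding the contributions of $z$ and $-z$, we
find that, uniformly in $\vep$,
\[
\frac{G_\vep(v)}{\lambda(v)}\longrightarrow
-\int_\vep^\infty\rmd z\,
\frac{(1-\rme^{-\alpha z})(1-\rme^{-(1-\alpha)z})}{\sinh z}\,.
\]
The right side is at most its value at $\vep=1$, which is negative. Since
$\lambda(v)\to\infty$, the claim follows.

The claim implies $(G_\vep+1)W\le C$ on $\R$. If $v\in I_\vep$ and
$w\notin I_\vep$, then $W(w)>W(v)$, so omitting such $w$ can only decrease the
integral defining $G_\vep(v)$. Hence
\[
-L^\vep W\le G_\vep W\le C-W\qquad\text{on }I_\vep .
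\]
Apply $\rme^{-tL^\vep}$, which preserves positivity and constants. We see that
$W_t=\rme^{-tL^\vep}W$ satisfies $\partial_tW_t\le C-W_t$ on $I_\vep$. Therefore
$|\psi^\vep_t|\le W_t\le W+C\le(1+C)W$ there.
\end{proof}

\subsection{The Evolution of Differences: The Proof of Lemma~\ref{lem:holder}}

\begin{proof}
We fix $\vep$ and write $\psi_t$ for $\psi^\vep_t$. Let $N$ be the smallest
constant such that
\begin{equation}\label{eq:N}
|\psi_t(u)-\psi_t(v)|\le NH(v)(|u-v|+\vep)^{\sigma_t(v)}
\qquad\text{for all }t\ge0\text{ and }u,v\in I_\vep,\ |u-v|\le1 .
\end{equation}
By Lemma~\ref{lem:size} the left side is at most $CH(v)$, so $N\le C/\vep$ is
finite. We will show that there is an absolute constant $M_0\ge2$ such that
\begin{equation}\label{eq:absorb}
N\le C_*\big(\rme^M+N/M\big)\qquad\text{for all }M\ge M_0,
\end{equation}
where $C_*$, like every $C$ below, is independent of $M$ and $\vep$. The choice
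$M=\max(M_0,2C_*)$ then gives $N\le2C_*\rme^M$, which proves the lemma.

Fix $u,v$ as in (\ref{eq:N}) and set
\[
D_t=\psi_t(u)-\psi_t(v),\qquad \rho=|u-v|+\vep,\qquad \ell=\ln(1/\rho),\qquad
\omega_t=H(v)\rho^{\sigma_t(v)} .
\]
Let $\tau=\inf\{t\ge0:\ell\sigma_t(v)\ge M\}\in[0,\infty]$.

\medskip\noindent\emph{Step 1: times $t\le\tau$.}
At these times
\begin{equation}\label{eq:early}
|D_t|\le C\rme^M\omega_t .
\end{equation}
If $\tau=0$, this follows from (\ref{eq:hyp}). If $\tau>0$, then
$\omega_t\ge\rme^{-M}H(v)$ for $t\le\tau$, and it follows from $|D_t|\le CH(v)$.

From now on $\tau<\infty$ and $t\ge\tau$. Writing $\sigma=\sigma_t(v)$, we then
have $\ell\ge\ell\sigma\ge M\ge2$. In particular, $\sigma>0$ and $3\rho<1$.

\medskip\noindent\emph{Step 2: the damping term.}
Let $J=\{w\in I_\vep:|w-v|>2\rho\}$. The points of $J$ are at distance greater than
$\vep$ from both $u$ and $v$, so the truncation does not affect them. Subtracting
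the equations for $\psi_t(u)$ and $\psi_t(v)$, we get
\begin{equation}\label{eq:ode}
\partial_tD_t=-VD_t+R_t,\qquad V=\int_J\rmd w\,K(v,w),
\end{equation}
where
\begin{gather}
R_t=B_t(u)-B_t(v)+\int_J\rmd w\,\big(K(u,w)-K(v,w)\big)
\big(\psi_t(w)-\psi_t(u)\big),\label{eq:R}\\
B_t(\xi)=\int_{I_\vep\setminus J}\rmd w\,K^\vep(\xi,w)
\big(\psi_t(w)-\psi_t(\xi)\big).\nonumber
\end{gather}
Since $I_\vep\supset[-1,1]$, the interval $I_\vep$ contains $[v-1,v]$ or
$[v,v+1]$. Part i) of Lemma~\ref{lem:kernel}, whose constant is absolute, gives
$V\ge\lambda(v)(\ell-C)$. Thus, if $M_0$ is large enough,
\begin{equation}\label{eq:V}
V\ge\tfrac12\lambda(v)\ell,\qquad\text{and hence}\qquad
\lambda(v)\le\frac{\lambda(v)}\sigma\le\frac{2V}M .
\end{equation}

\medskip\noindent\emph{Step 3: the remainder.}
We estimate (\ref{eq:R}) separately in three regions.

a) $|w-v|\le2\rho$. Let $\xi\in\{u,v\}$. From
$\lambda(\xi)\ge\rme^{-\rho/2}\lambda(v)$ we get
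$\sigma_t(\xi)\ge\rme^{-\rho/2}\sigma\ge\max(\sigma/2,\sigma-\rho)$, and so
$\rho^{\sigma_t(\xi)}\le\rho^{-\rho}\rho^\sigma\le2\rho^\sigma$. Only points with
$\vep<|w-\xi|\le3\rho$ contribute to $B_t(\xi)$. By (\ref{eq:N}) and part i) of
Lemma~\ref{lem:kernel},
\[
|B_t(\xi)|\le CN\lambda(\xi)H(\xi)\int_\vep^{3\rho}\frac{\rmd z}z\,
(2z)^{\sigma_t(\xi)}\le CN\,\frac{\lambda(v)}\sigma\,\omega_t .
\]

b) $2\rho<z\le1$, where $z=|w-v|$. Here $|K(u,w)-K(v,w)|\le C\lambda(v)\rho/z^2$ by
parts i) and ii). Comparing both $\psi_t(w)$ and $\psi_t(u)$ with $\psi_t(v)$, we
obtain from (\ref{eq:N}) that $|\psi_t(w)-\psi_t(u)|\le3NH(v)z^\sigma$. As
$\sigma\le\gamma_1<1$, this part of the integral over $J$ is at most
\[
CN\lambda(v)H(v)\,\rho\int_{2\rho}^\infty\rmd z\,z^{\sigma-2}
\le CN\lambda(v)\,\omega_t .
\]

c) $|w-v|>1$. By Lemma~\ref{lem:size} and parts ii) and iv), the rest of the
integral over $J$ is at most
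\[
C\rho\int_{w\in J,\ |w-v|>1}\rmd w\,K(v,w)\big(W(w)+W(v)\big)
\le C\big(\lambda(v)+V\big)\rho\,W(v)\le C\big(\lambda(v)+V\big)\omega_t .
\]
Adding the three bounds and using (\ref{eq:V}), we arrive at
\begin{equation}\label{eq:Rbound}
|R_t|\le C(1+N/M)\,V\omega_t,\qquad t\ge\tau .
\end{equation}

\medskip\noindent\emph{Step 4: Duhamel's formula.}
For $s\le t$ we have $\sigma_t(v)-\sigma_s(v)\le\lambda(v)(t-s)/4$. By
(\ref{eq:V}), this gives $\omega_s\le\rme^{V(t-s)/2}\omega_t$. We integrate
(\ref{eq:ode}) from $\tau$ to $t$ and insert (\ref{eq:early}) and
(\ref{eq:Rbound}):
\[
|D_t|\le\rme^{-V(t-\tau)}|D_\tau|+\int_\tau^t\rmd s\,\rme^{-V(t-s)}|R_s|
\le C\left(\rme^M+\Big(1+\frac NM\Big)\int_\tau^t\rmd s\,
V\rme^{-V(t-s)/2}\right)\omega_t .
\]
The last integral is at most $2$. Together with Step 1, this shows that
$|D_t|\le C_*(\rme^M+N/M)\,\omega_t$ for all $t\ge0$. Taking the supremum of
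$|D_t|/\omega_t$ over $t$, $u$ and $v$ proves (\ref{eq:absorb}).
\end{proof}

\appendix
\section{Computations for Lemma~\ref{lem:kernel}}\label{app:kernel}

Throughout, $w=v+z$, $p=\rme^v$ and $q=\rme^w$.

\medskip\noindent i)
For $|z|\le1$, (\ref{eq:x}) gives $x(w)/x(v)=1+O(|z|)$, and the bracket in
(\ref{eq:K1}) equals $1/|z|+O(1)$. The implied constants are absolute.

\medskip\noindent ii)
The logarithmic derivatives in $v$ of $x(v)$, of $pq+2\min(p,q)$ and of $pq+p+q$
all lie in $[0,1]$. That of $p/|p-q|$ equals $1/(1-\rme^{-z})$, whose modulus is at
most $1+1/|z|$. Thus $|\partial_v\ln K(v,w)|\le4+1/|z|$ by (\ref{eq:K2}). Every
point between $u$ and $v$ is at distance at least $|z|/2$ from $w$, so
\[
\left|\ln\frac{K(u,w)}{K(v,w)}\right|\le\rho\Big(4+\frac2{|z|}\Big)\le5 .
\]
The claim follows, since $|\rme^s-1|\le\rme^5|s|$ for $|s|\le5$.

\medskip\noindent iii)
The function $h(v)=x(v)(1+p)/p=x(v)/(1-\rme^{-x(v)})$ satisfies
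$\max(1,x)\le h\le1+x$. For $z>0$, we have $x(w)\le x(v)+z$, and therefore
\[
\frac{x(w)}{x(v)}\,\frac{pq+2p}{pq+p+q}
\le\frac{x(w)}{x(v)}\,\frac{2p(1+q)}{q(1+p)}=\frac{2h(w)}{h(v)}\le2(2+z).
\]
As $p/|p-q|=1/(\rme^z-1)$, the claim for $z>0$ follows from (\ref{eq:K2}). For
$z<0$, (\ref{eq:K1}) gives
\begin{equation}\label{eq:down}
K(v,w)\le\lambda(v)\,\frac{x(w)}{x(v)}\,\frac1{1-\rme^z}.
\end{equation}
If also $v\le0$, then $x(w)/x(v)\le2\rme^z$ by (\ref{eq:x}), and so
$K(v,w)\le2\lambda(v)/(\rme^{|z|}-1)$.

\medskip\noindent iv)
Where iii) applies, it suffices to use $W(w)\le\rme^{3|z|/4}W(v)$. In the
remaining region, $v>0$ and $w<v-1$, the bounds (\ref{eq:down}) and (\ref{eq:x})
give $K(v,w)\le C\lambda(v)\min(1,\rme^w)$. Finally,
\[
\int_{-\infty}^v\rmd w\,\min(1,\rme^w)W(w)
=\frac1{1-\alpha}+\frac{\rme^{bv}-1}b\le CW(v).
\]
This completes the proof of Lemma~\ref{lem:kernel}. \qed

\begin{thebibliography}{99}

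\bibitem{ST} D.~V. Semikoz, I.~I. Tkachev, Condensation of bosons in the kinetic
regime, Phys. Rev. D 55 (1997) 489--502.

\bibitem{Spohn} H.~Spohn, Kinetics of the Bose--Einstein condensation, Physica D
239 (2010) 627--634.

\bibitem{BL} J.~Bandyopadhyay, J.~Lukkarinen, Smoothing properties of a
linearization of the three-wave collision operator in the bosonic
Boltzmann--Nordheim equation, arXiv:2301.03633.

\bibitem{MT} S.~P. Meyn, R.~L. Tweedie, Stability of Markovian processes III:
Foster--Lyapunov criteria for continuous-time processes, Adv. Appl. Probab. 25
(1993) 518--548.

\bibitem{Chen} M.-F. Chen, From Markov Chains to Non-Equilibrium Particle
Systems, 2nd ed., World Scientific, 2004.

\bibitem{LW} D.~Luo, J.~Wang, Uniform H\"older estimates on semigroups generated
by non-local operators of variable order, arXiv:1403.3163.

\bibitem{KM} M.~Kassmann, A.~Mimica, Intrinsic scaling properties for nonlocal
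operators, J. Eur. Math. Soc. 19 (2017) 983--1011.

\bibitem{CS} H.~A. Chang-Lara, A.~Salda\~na, Classical solutions to integral
equations with zero order kernels, arXiv:2208.12841.

\bibitem{E1} M.~Escobedo, Classical approximation of a linearized three waves
kinetic equation, J. Funct. Anal. 282 (2022) 109390.

\bibitem{E3} M.~Escobedo, Regularizing effects in a linear kinetic equation for
cubic interactions, arXiv:2401.05270.

\bibitem{E2} M.~Escobedo, On the linearized system of equations for the
condensate-normal fluid interaction near the critical temperature,
arXiv:2201.07169.

\bibitem{Simon} B.~Simon, A canonical decomposition for quadratic forms with
applications to monotone convergence theorems, J. Funct. Anal. 28 (1978)
377--385.

\bibitem{RS} M.~Reed, B.~Simon, Methods of Modern Mathematical Physics I:
Functional Analysis, revised and enlarged ed., Academic Press, 1980.

\end{thebibliography}

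\end{document}
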